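\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
{\Large\bf FEELING THE DOUBLE JUMP ALONG A PATH}\\[2mm]
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\section{Summary of Results}

Erd\H{o}s and R\'enyi [3] found that the random graph $G(n,c/n)$ changes
character as $c$ passes $1$. Below that value its components are small and have
at most one cycle each. Above it one component holds a positive fraction of the
vertices. Shelah and Spencer [9] asked how much of this double jump is visible
within a given logical language. For a sentence $A$ put
\[ f_A(c)=\lim_{n\to\infty}\Pr[G(n,c/n)\models A] \]
when the limit exists. For first order $A$ it always exists and is smooth in $c$
([9], and independently Lynch [8]). For monadic second order $A$ and $c<1$ it
exists and can be approximated by an algorithm [9]. We leave those results as
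they are. The main result of [9], which takes up its last two sections, is that
monadic logic loses both convergence and computability as soon as $c>1$. It
consists of Theorems 4 and 6 of the arXiv version, and we give a short proof of
both.

\medskip\noindent
{\bf Theorem 1.} For every $c_0>1$ there is a monadic sentence $B$ such that,
for every $c\ge c_0$, the probability that $G(n,c/n)\models B$ has $\liminf$
equal to $0$ and $\limsup$ equal to $1$. In particular $f_B(c)$ is undefined.

\medskip\noindent
{\bf Theorem 2.} Fix $c>1$. No algorithm accepts every monadic sentence $A$ with
$f_A(c)=1$ and rejects every one with $f_A(c)=0$.

\medskip
The only earlier proof we know is the original one. It prescribes a graph on
$\Theta(\log^2n)$ vertices that encodes arithmetic, and finds an induced copy by
a delicate second moment calculation. We count no copies of a prescribed graph.
We cut one long induced path into $\lfloor n^{1/3}\rfloor$ pieces, and use
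outside vertices to impose any relations we like on the pieces. It remains to
prevent the sentence from being satisfied by a system with very few pieces. For
this we require a subgraph with more edges than vertices that is spread thinly
over the pieces. Its shape does not matter, so an edge count supplies it, and
symmetry spreads it out.

The logical plan follows [9]: relations are switched on by a choice of vertices,
and witnesses are forced to be large because small subgraphs have no more edges
than vertices. Coding arithmetic to defeat monadic limit laws goes back to
Kaufmann and Shelah [5]. Cutting up a long path and joining the pieces by fresh
random edges is a known way to build complete minors; see Fountoulakis, K\"uhn
and Osthus [4]. Dragani\'c, Glock and Krivelevich [2] join induced paths through
reserved vertices with exactly two neighbours on them. The long induced path
itself is due to Suen [10] and {\L}uczak [7], and we prove what we need of it.
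Beyond the inequalities of Markov and Chebyshev, Theorem 1 uses no outside
result and Theorem 2 uses only Trakhtenbrot's theorem.

\medskip\noindent
{\em The Language.} A monadic sentence is built from adjacency, equality and
membership, with Boolean connectives and with quantifiers over vertices and over
sets of vertices. There are no quantifiers over sets of edges. One can say that
a set $C$ is connected: however $C$ is split into two nonempty sets, an edge
joins them. An event holds {\em almost surely} if its probability tends to $1$
as $n\to\infty$.

\section{Monadic Sentences Beyond the Double Jump}

The {\em parts} of a vertex set $S$ in a graph $G$ are the components of the
induced subgraph $G[S]$, regarded as vertex sets. Two further vertex sets $R,U$
define a binary relation $[R,U]$ on the parts. It holds of $(C,D)$ when
\[ \mbox{some $u\in U$ has a neighbour in $C\cap R$ and a neighbour in
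$D\setminus R$.} \]
Call $S$ {\em universal} if there is an $R$ such that every binary relation on
the parts of $S$ equals $[R,U]$ for some $U$. A union of some of the parts of a
universal set is again universal.

Call a vertex set $T$ {\em heavy} if all degrees in $G[T]$ are at least two and
some degree is at least three. A heavy set spans more edges than it has
vertices. Call $S$ {\em $L$-anchored} if there is a heavy $T$ such that
\begin{itemize}
\item[(i)] every vertex of $T$ has a neighbour in $S$;
\item[(ii)] for each part $C$ of $S$, at most $L$ vertices of $T$ have a
neighbour in $C$.
\end{itemize}
If $S$ has $k$ parts, these conditions give $|T|\le Lk$. Both theorems come from
the following fact, proved in \S3.

\medskip\noindent
{\bf Proposition.} For every $c_0>1$ there is an integer $L$ such that, for
every $c\ge c_0$, almost surely $G(n,c/n)$ has a universal $L$-anchored set with
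exactly $\lfloor n^{1/3}\rfloor$ parts.

\medskip
Being a part of $S$ is a monadic condition. So is the relation $[R,U]$, and so,
for fixed $L$, is being $L$-anchored. Let $A$ be a first order or monadic
sentence about structures with binary relations $E_1,\ldots,E_q$. We translate
it into a monadic formula $A^*(S,R,U_1,\ldots,U_q)$ about graphs. Element
variables now range over the parts of $S$, set variables range over vertex sets,
$C\in X$ is read as $C\subseteq X$, and $E_i$ is read as $[R,U_i]$. Then $A^*$
holds exactly when the parts of $S$, with these relations, form a model of $A$.

\medskip\noindent
{\em Undecidability.} Trakhtenbrot's theorem [11] says that no algorithm decides
whether a first order sentence $A$ with one binary relation has a finite
nonempty model. From $A$ construct
\[ A^+:\qquad \exists S,R,U\ \ [\,S\ne\emptyset\ \wedge\ A^*(S,R,U)\,]. \]
If $A$ has no finite model, then $A^+$ fails in every finite graph and
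$f_{A^+}(c)=0$. If $A$ has a model of size $h$, then $A^+$ holds in every graph
having a universal set with at least $h$ parts, so $f_{A^+}(c)=1$ by the
Proposition. An algorithm as in Theorem 2 would tell these cases apart. This
proves Theorem 2.

\medskip\noindent
{\em Nonconvergence.} Put $a_0=1$ and $a_{j+1}=2^{2^{a_j}}$. We first write a
monadic sentence $A$, in two binary relations $<$ and $E$, whose finite models
have exactly the sizes $a_0,a_1,\ldots$. Let ${\rm pow}(x,y)$ say that every
subset of $\{u:u\le x\}$ has the form $\{u\le x:E(u,z)\}$ for exactly one
$z\le y$. The sentence $A$ says:
\begin{quote}
The relation $<$ is a linear order. The last element belongs to every set that
contains the first element and is closed under passing from $x$ to $z$ whenever
${\rm pow}(x,y)$ and ${\rm pow}(y,z)$ hold for some $y$.
\end{quote}
In a model on $1<2<\cdots<k$, the statement ${\rm pow}(x,y)$ forces $y=2^x$.
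Hence $\{a_i:a_i\le k\}$ is such a closed set, and $k$ is one of the $a_j$.
Conversely, let $k=a_j$, and let $E(u,z)$ mean that $2^{u-1}$ occurs in the
binary expansion of $z-1$. Then ${\rm pow}(x,2^x)$ holds whenever $2^x\le k$,
and $A$ is true.

Take $L$ from the Proposition and define
\[ B:\qquad \exists S,R,U_1,U_2\ \ [\,S\mbox{ is $L$-anchored}\ \wedge\
A^*(S,R,U_1,U_2)\,]. \]
Fix $c\ge c_0$. Along the sequence $n=a_j^3$ there is almost surely a universal
$L$-anchored set with $a_j$ parts, so $B$ holds almost surely.

Now let $n=a_{j+1}-1$. If $S$ witnesses $B$, its number of parts is some
$a_i\le n$, and so is at most $a_j$. There is then a heavy set with at most
\[ \tau=La_j=L\log_2\log_2(n+1) \]
vertices. But the expected number of subgraphs with $s\le\tau$ vertices and
$s+1$ edges is at most
\[ \sum_{s\le\tau}n^s\,(s^2)^{s+1}\,(c/n)^{s+1}
\ \le\ \frac{\tau\,(c\tau^2)^{\tau+1}}{n}\ \longrightarrow\ 0 . \]
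So along this sequence $B$ fails almost surely. This proves Theorem 1.

\medskip\noindent
{\em Remark.} The Proposition also gives Theorem 2 of [9], a sentence whose
limit jumps at $c=1$. A heavy set almost surely exists when $c>1$. Almost surely
none exists when $c<1$, since then no component has two cycles [3].

\section{A Path Calculation}

We prove the Proposition. Choose $0<\epsilon\le1/3$ with $1+4\epsilon\le c_0$,
and set
\[ \alpha=\epsilon^3/200,\qquad K=\lceil 15/(\epsilon\alpha)\rceil,\qquad
L=K+10 . \]
These constants depend on $c_0$ alone. Fix $c\ge c_0$, write $p=c/n$ and
$M=1/p$, and take $n$ large. Since $(1+4\epsilon)M\le n$, we may fix disjoint
vertex sets $V,W$ in $G=G(n,p)$ with
\[ |V|=\lfloor(1+3\epsilon)M\rfloor,\qquad |W|=\lfloor\epsilon M\rfloor . \]
We expose the edges inside $V$ first, and those leading to $W$ afterwards.

\subsection{A Long Induced Path}

{\bf Lemma 1.} Almost surely $G[V]$ has an induced path with at least $\alpha M$
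vertices.

\medskip\noindent
{\em Proof.} We use a depth first search, as do [1], [6] and [10]. Keep a stack,
initially empty, and call a vertex of $V$ {\em unseen} until it is put on the
stack. One step runs as follows. If the stack is empty, put an unseen vertex on
it as a new root. Remove the top vertex $v$, test it for adjacency with every
unseen vertex, and put the neighbours found on the stack as the children of $v$.

After any step, let $P$ consist of the vertex just removed and its ancestors.
Then $P$ is an induced path. Indeed, if $u$ is an ancestor of $w$ other than its
parent, then $w$ was unseen when $u$ was removed and did not become a child of
$u$. Also, every vertex on the stack is a child of a vertex of $P$. This follows
by induction: from bottom to top, the stack holds some children of the root of
$P$, then some children of the next vertex of $P$, and so on.

Run $t=\lfloor\epsilon M/16\rfloor$ steps. No pair is tested twice, so we may
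answer the tests of step $i$ by reading along a fresh row of $|V|$ independent
coins, each with success probability $p$. Let $X_i$ count the successes in the
whole row, and $Y_i$ those among its first $\lfloor(1+2\epsilon)M\rfloor$ coins.
As $X_i$ is binomial with mean at most $2$, the mean of $X_i^2$ is at most $6$.
The mean of $Y_i$ tends to $1+2\epsilon$. Both $X_i^2$ and $Y_i$ have bounded
variance, so by Chebyshev's inequality almost surely
\[ \sum_{i\le t}X_i^2\le7t,\qquad \sum_{i\le t}Y_i\ge(1+\epsilon)t . \]
Assume these bounds. At most $t+\sum X_i\le8t\le\epsilon M/2$ vertices are ever
seen, so at least $(1+2\epsilon)M$ stay unseen. Hence step $i$ produces between
$Y_i$ and $X_i$ children, and the final stack holds at least
$\sum Y_i-t\ge\epsilon t$ vertices. All of them are children of vertices of the
final path $P$. By the Cauchy--Schwarz inequality,
\[ (\epsilon t)^2\le|P|\sum_{i\le t}X_i^2\le7t\,|P| . \]
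Thus $|P|\ge\epsilon^2t/7\ge\alpha M$. \hfill$\Box$

\subsection{Links and Universality}

Condition on a graph $G[V]$ that has such a path. Put
\[ k=\lfloor n^{1/3}\rfloor,\qquad m=\lfloor\alpha M/(Kk)\rfloor-1
=\Theta(n^{2/3}). \]
Since $k(Km+1)\le\alpha M$, we can cut from the path $k$ intervals
$I_1,\ldots,I_k$ of $Km$ vertices each, skipping one vertex between consecutive
intervals. Let $S$ be their union. The path is induced, so the parts of $S$ are
exactly the $I_i$. Note that $|S|\le\alpha M$ and $|S|\sim\alpha M$.

Now expose the edges between $W$ and $S$. A {\em link} is a vertex of $W$ with
exactly two neighbours in $S$, called its {\em ends}. The vertices of $W$ behave
independently, and each is a link with a given pair of ends with probability
\begin{equation}\label{link}
p^2(1-p)^{|S|-2}\ \ge\ p^2(1-\alpha)\ \ge\ p^2/2 .
\end{equation}

Let $R$ consist of the first $\lfloor Km/2\rfloor$ vertices of each interval.
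Fix $i$ and $j$, possibly equal. There are $\Theta(n^{4/3})$ pairs with one
vertex in $I_i\cap R$ and the other in $I_j\setminus R$. By (\ref{link}), each
vertex of $W$ is a link with such a pair of ends with probability
$\Omega(n^{-2/3})$. The probability that none is such a link is therefore
$\exp(-\Omega(n^{1/3}))$. So almost surely there is such a link $u_{ij}$ for all
$k^2$ choices of $(i,j)$. Any relation $\rho$ on the parts then equals $[R,U]$
for $U=\{u_{ij}:(I_i,I_j)\in\rho\}$. Hence $S$ is almost surely universal.

\subsection{The Anchor}

The next lemma is a form of the familiar Moore bound.

\medskip\noindent
{\bf Lemma 2.} A multigraph, loops allowed, with $N$ vertices and more than $3N$
edges has a subgraph $F$ with more edges than vertices, at most $4\log_2N+5$
vertices, and at most $10$ edges at each vertex.

\medskip\noindent
{\em Proof.} Repeatedly delete a vertex that meets at most three edges. This
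cannot remove all the edges, so we reach a nonempty multigraph in which every
vertex meets at least four. Take a breadth first tree of one of its components,
and let $r=\lfloor\log_2N\rfloor$. Suppose that at most one edge outside the
tree meets the vertices of depth at most $r$. Then each of these vertices has at
least two children, giving $2^{r+1}>N$ vertices at depth $r+1$, which is
impossible. So there are two such edges. Let $F$ consist of them and the tree
paths from their endpoints to the root. It is a tree with two extra edges, and
the tree is a union of at most four paths from the root, each of length at most
$r+1$. All three properties follow. \hfill$\Box$

\medskip
Divide each interval into $m$ {\em blocks} of $K$ consecutive vertices. Form a
multigraph $\Gamma$ on the $N=km$ blocks, in which each link is an edge joining
the blocks that contain its ends. By (\ref{link}), the number of links is
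binomial with mean at least
\[ |W|\binom{|S|}{2}\frac{p^2}{2}\ \sim\ \frac{\epsilon\alpha^2M}{4}. \]
So almost surely it exceeds $\epsilon\alpha^2M/5$, which is at least
$3\alpha M/K\ge3N$ by the choice of $K$. Thus Lemma 2 almost surely applies to
$\Gamma$. Choose $F$ uniformly at random among all subgraphs of $\Gamma$ with
the three properties in that lemma.

The distribution of the edges between $W$ and $S$ is invariant under all
permutations of $S$. Hence that of $\Gamma$ is invariant under all permutations
of the blocks. So, given that $F$ exists and has $b$ vertices, they form a
uniformly random set of $b$ blocks. Two distinct random blocks lie in the same
interval with probability $(m-1)/(N-1)\le1/k$. Since $b^2/k=O(\log^2n/n^{1/3})$,
almost surely {\em no interval contains two blocks of $F$}.

Let $F$ have $e>b$ edges, and let $T_0$ be the vertex set of $G$ made up of the
$b$ blocks and the $e$ links of $F$. It has $Kb+e$ vertices and spans at least
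$(K-1)b+2e>Kb+e$ edges. Deleting a vertex of degree at most one preserves an
excess of edges over vertices. Repeating this as long as possible therefore
leaves a heavy set $T\subseteq T_0$.

Every vertex of $T$ is a link or lies on an interval, so it has a neighbour in
$S$. This is (i). A vertex of $T$ with a neighbour in $I_i$ either lies in a
block of $F$ inside $I_i$, or is a link of $F$ with an end in such a block.
There is at most one such block, so there are at most $K+10=L$ such vertices.
This is (ii). Hence $S$ is almost surely $L$-anchored as well as universal, and
the Proposition is proved.

\vspace{1cm}
\noindent{\bf References.}
\begin{enumerate}
\item N. Dragani\'c, S. Glock and M. Krivelevich, Short proofs for long induced
paths, arXiv:2106.08975.
\item N. Dragani\'c, S. Glock and M. Krivelevich, The largest hole in sparse
random graphs, Random Structures and Algorithms 61 (2022), 666--677.
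\item P. Erd\H{o}s and A. R\'enyi, On the evolution of random graphs, Magyar
Tud. Akad. Mat. Kutat\'o Int. K\"ozl. 5 (1960), 17--61.
\item N. Fountoulakis, D. K\"uhn and D. Osthus, The order of the largest
complete minor in a random graph, arXiv:0705.0325.
\item M. Kaufmann and S. Shelah, On random models of finite power and monadic
logic, Discrete Math. 54 (1985), 285--293.
\item M. Krivelevich and B. Sudakov, The phase transition in random graphs: a
simple proof, Random Structures and Algorithms 43 (2013), 131--138.
\item T. {\L}uczak, The size of the largest hole in a random graph, Discrete
Math. 112 (1993), 151--163.
\item J. Lynch, Probabilities of sentences about very sparse random graphs,
Random Structures and Algorithms 3 (1992), 33--53.
\item S. Shelah and J. Spencer, Can you feel the double jump?, Random Structures
and Algorithms 5 (1994), 191--204.
\item W. C. S. Suen, On large induced trees and long induced paths in sparse
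random graphs, J. Combin. Theory Ser. B 56 (1992), 250--262.
\item B. A. Trakhtenbrot, Impossibility of an algorithm for the decision problem
on finite classes, Doklady Akad. Nauk SSSR 70 (1950), 569--572.
\end{enumerate}

\end{document}
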